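# Privately learning separated Gaussian mixtures without releasing a clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamath, Sheffet, Singhal and Ullman showed that mixtures of separated Gaussians can be learned under differential privacy at nearly the non-private sample cost. Their proof and its later simplifications privately construct a geometric description of the clusters. We show that this step is unnecessary. We cluster non-privately on a few disjoint batches, test privately that the results agree, and run a private single-Gaussian learner on each cluster. The clustering stays secret. The proof is short and includes the non-private clustering step. It also removes the boundedness and flatness hypotheses and the $\mathrm{poly}(k)\,d^{3/2}$ term of the original theorem.

## 1. Introduction

Let $\mathcal D=\sum_{c=1}^k w_cG_c$ be a mixture of Gaussians $G_c=\mathcal N(\mu_c,\Sigma_c)$ on $\mathbb R^d$, and put $\sigma_c^2=\|\Sigma_c\|$. Norms are Euclidean or spectral. The algorithm knows $k$ and a lower bound $w\le\min_c w_c$, so $k\le 1/w$.

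An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-differentially private (DP) if
$$\Pr[\mathcal M(X)\in E]\le e^\varepsilon\Pr[\mathcal M(X')\in E]+\delta$$
for all events $E$ and all inputs $X,X'$ that differ in one point. We take $\alpha,\beta,\delta\in(0,\frac12)$ and $\varepsilon\in(0,1]$. Running time is measured in the real-arithmetic model.

### Previous results

Kamath, Sheffet, Singhal and Ullman [KSSU, Theorems 1.1 and 5.1] give an $(\varepsilon,\delta)$-DP algorithm that learns the components and weights to error $O(\alpha)$, with probability $1-\beta$, from
$$n=\frac1w\left(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\varepsilon}+\frac{\mathrm{poly}(k)\,d^{3/2}}{\varepsilon}\right)\mathrm{polylog}\frac{dkR\,\sigma_{\max}/\sigma_{\min}}{\alpha\beta\varepsilon\delta}\tag{1}$$
samples. They assume that, for $c\ne c'$,
$$\|\mu_c-\mu_{c'}\|\ge100(\sigma_c+\sigma_{c'})\left(\sqrt{k\ln(nk/\beta)}+w_c^{-1/2}+w_{c'}^{-1/2}\right).\tag{2}$$
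They also assume that $\|\mu_c\|\le R$, that $\sigma_c\in[\sigma_{\min},\sigma_{\max}]$, and that no component is too flat. Their proof combines private PCA, a private search for isolated balls based on locality-sensitive hashing, and a deletion-robust version of the single-Gaussian learner of [KLSU].

The simplest proof I know of is due to Cohen, Kaplan, Mansour, Stemmer and Tsfadia [CKMST], who also improve the sample bound and the separation. It has four steps:

1. Run the Achlioptas–McSherry algorithm [AM] as a black box on many batches, obtaining a $k$-tuple of approximate means from each.
2. Privately aggregate these tuples into $k$ noisy centres. FriendlyCore [TCKMS] later simplified this step.
3. Show that the noisy centres classify fresh points correctly.
4. Apply a private single-Gaussian learner to each class.

Other work gives different guarantees. Bie, Kamath and Singhal [BKS] improve the third term of (1) using public data. Arbas, Ashtiani and Liaw [AAL] remove boundedness at a polynomial cost in samples. The results in [AMN, A+] concern density estimation and do not give efficient algorithms for this problem.

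### What is new

**Theorem 1.** *There is a polynomial-time $(\varepsilon,\delta)$-DP algorithm that uses*
$$n=\frac1w\left(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\varepsilon}\right)\mathrm{polylog}\frac{dk}{\alpha\beta\varepsilon\delta}$$
*samples and has the following guarantee. Suppose that, for all $c\ne c'$,*
$$\|\mu_c-\mu_{c'}\|>30\max(\sigma_c,\sigma_{c'})\left(\sqrt k+\sqrt{\ln(n/\beta)}+w_c^{-1/2}+w_{c'}^{-1/2}\right).\tag{3}$$
*Then, with probability at least $1-\beta$, it outputs a Gaussian mixture $\sum_{c=1}^k\hat w_c\hat G_c$ such that, after renumbering,*
$$d_{\rm TV}(\hat G_c,G_c)\le\alpha\quad\text{and}\quad|\hat w_c-w_c|\le\alpha w_c\qquad\text{for all }c.$$

No boundedness or flatness is assumed. Section 5 checks that this contains the theorem of [KSSU].

The main contribution is the simpler proof. We never privately compute a centre, radius, ball or subspace in order to cluster. Steps 2 and 3 above, and the analysis of the batch means, are replaced by a counting argument about Hamming distance (Section 2). We also prove the non-private clustering step instead of citing it (Section 3). A three-ball stopping rule keeps that proof short.

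Several ideas are borrowed:

- Training on disjoint batches comes from [NRS, PAEGT].
- Testing stability before answering comes from [DL].
- The score $q$ is modelled on [BHS].
- Random filtering with slowly varying probabilities comes from [TCKMS].
- The projection bound and the spanning-tree cut come from [AM].

To my knowledge, the reduction in Section 2 and the bound in Theorem 1 are new.

### Tools

Like the earlier proofs, we use the case of a single Gaussian as a black box.

**Fact [AL, Theorem 1.1 and its formal version].** *There is a polynomial-time $(\varepsilon,\delta)$-DP algorithm that takes*
$$m=\left(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\varepsilon}\right)\mathrm{polylog}\frac d{\alpha\beta\varepsilon\delta}$$
*samples from an arbitrary Gaussian on $\mathbb R^d$ and, with probability $1-\beta$, outputs a Gaussian within total variation distance $\alpha$ of it.*

The simplification does not depend on this choice. For bounded parameters, the unmodified learner of [KLSU] works in its place and gives (1).

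Everything else is textbook: the Laplace mechanism, Chernoff bounds, the Eckart–Young theorem, and the following three facts.

- **(G1)** A $\sigma$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $\sigma t$ with probability at most $e^{-t^2/2}$.
- **(G2)** An $n\times d$ standard Gaussian matrix has norm more than $\sqrt n+\sqrt d+t$ with probability at most $e^{-t^2/2}$.
- **(G3)** If $G$ is a Gaussian measure and $D$ is convex, then $u\mapsto G(D+u)$ is log-concave.

## 2. Running a private learner on a secret partition

This section uses nothing about Gaussians. Put
$$\varepsilon_0=\frac\varepsilon{10},\qquad\delta_0=\frac\delta{10},\qquad h=\left\lceil\frac4{\varepsilon_0}\ln\frac2{\beta\delta}\right\rceil,\qquad T=16h.$$

Let $\mathcal L$ be an $(\varepsilon_0,\delta_0)$-DP algorithm on $m$ points. For a sequence $C$ of any length, let $\mathcal L^*(C)$ be the pair consisting of:

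- the noisy size $|C|+\mathrm{Lap}(1/\varepsilon_0)$;
- the output of $\mathcal L$ on the first $m$ points of $C$, padded with zeros if necessary and randomly permuted.

Inserting a point into $C$ replaces at most one element of that multiset of $m$ points. So $\mathcal L^*$ is $(2\varepsilon_0,\delta_0)$-DP under insertion or deletion of a point.

**The algorithm.** The input consists of $T$ batches and $N$ further points $z_1,\dots,z_N$.

1. From batch $t$, compute a labelling function $f_t:\mathbb R^d\to\mathbb N$ by any fixed deterministic rule. Define the Hamming pseudometric
$$\rho(i,j)=\#\{t:f_t(z_i)\ne f_t(z_j)\}\qquad(i,j\in[N]).$$

2. Let $r_i$ be the least integer $r\ge0$ such that
$$\#\{j:\rho(i,j)\le r\}\ge T-r\quad\text{and}\quad\#\{j:r<\rho(i,j)<T-r\}\le r.\tag{4}$$

3. Let $q=\min_{r\ge0}\big(r+\#\{i:r_i>r\}\big)$, the minimum being over integers. If $q+\mathrm{Lap}(2/\varepsilon_0)\ge h/2$, output $\bot$ and stop.

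4. Partition $U=\{i:r_i<2h\}$ into the classes of the relation $\rho(i,j)\le8h$.

5. Keep each $z_i$ independently with probability $p_i=\min(1,\max(0,2-r_i/h))$. Run $\mathcal L^*$ on the kept points of each class, listed by index. Output the results in uniformly random order.

Informally, $r_i$ measures how far the batches are from agreeing on a large class for $z_i$. Condition (4) holds for $r=T$, and it remains true when $r$ increases.

**Step 4 is well defined.** We claim that on every input,
$$i,j\in U\quad\Longrightarrow\quad\rho(i,j)\le4h\ \text{ or }\ \rho(i,j)\ge12h.\tag{5}$$
Apply (4) with $r=2h$. At least $14h$ indices $l$ have $\rho(i,l)\le2h$, and at most $2h$ indices have $2h<\rho(j,l)<14h$. So some $l$ within distance $2h$ of $i$ has $\rho(j,l)\le2h$ or $\rho(j,l)\ge14h$. The triangle inequality gives (5). Related indices are therefore within distance $4h$, so the relation in Step 4 is transitive.

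**Proposition 2.** *The algorithm is $(\varepsilon,\delta)$-DP. If all the $f_t$ induce the same partition of $z_1,\dots,z_N$, and every part has at least $T$ points, then with probability at least $1-\beta/4$ it runs $\mathcal L^*$ on exactly these parts.*

*Proof.* The noise in Step 3 is at least $h/2$ with probability $\frac12e^{-\varepsilon_0h/4}\le\beta\delta/4$. The same bound holds for its being at most $-h/2$.

Under the hypothesis of the second assertion, $\rho$ is $0$ within parts and $T$ between parts. So every $r_i=0$, every $p_i=1$, and $q=0$. This proves that assertion.

For privacy, fix neighbouring inputs $X,X'$, and use primes for quantities computed from $X'$. If the inputs differ in $z_a$, call the index $a$ *special*. If they differ inside a batch, no index is special.

*The test is private.* Fix a non-special $i$. Changing a batch changes each $\rho(i,j)$ by at most $1$, while changing $z_a$ changes only $\rho(i,a)$. In either case, (4) for $r$ on one input implies (4) for $r+1$ on the other. Hence
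$$|r_i-r_i'|\le1\quad\text{for all non-special }i.\tag{6}$$
It follows that $\#\{i:r_i'>r+1\}\le\#\{i:r_i>r\}+1$, and symmetrically. Thus $|q-q'|\le2$, and Step 3 is $\varepsilon_0$-DP.

If $q\ge h$, then $X$ passes the test with probability at most $\delta$, and the required privacy inequality follows. Assume from now on that $q<h$. Then
$$\text{fewer than $h$ indices have }r_i\ge h.\tag{7}$$

*The two partitions match.* Let $K$ be the set of non-special indices in $U\cap U'$. By (6) and (7), $K$ omits at most $h$ elements of $[N]$. Distances within $K$ change by at most $1$, so by (5) the two partitions agree on $K$.

In either run, every member of a class has at least $14h$ indices within distance $2h$, and one of them lies in $K$. So every class meets $K$. The classes of the two runs are therefore paired by their intersections with $K$.

Merge each pair, treating the two versions of the special point as different elements. The merged classes are disjoint. Each run performs Step 5 on these *same* classes, with keep probabilities $p$ and $p'$ respectively, where an element absent from a run has probability $0$.

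A non-special index has $|p_i-p_i'|\le1/h$, and it has $p_i=p_i'=1$ unless $r_i\ge h$. By (7),
$$\|p-p'\|_1\le h\cdot\frac1h+2=3.$$

*Close probabilities give close outputs.* Fix an event $E$. Let $F(u)$ be the probability that Step 5, run on the merged classes with keep probabilities $u$, has output in $E$.

The function $F$ is affine in each coordinate $u_i$. Its values $F_0,F_1$ at $u_i=0,1$ correspond to inserting one point into one call of $\mathcal L^*$. With $\eta=3\varepsilon_0\ge e^{2\varepsilon_0}-1$, this gives
$$|\partial_iF|=|F_1-F_0|\le\eta\min(F_0,F_1)+\delta_0\le\eta F+\delta_0.$$
So $\ln(F+\delta_0/\eta)$ is $\eta$-Lipschitz in the $\ell_1$ norm, and
$$F(p)\le e^{3\eta}F(p')+\frac{e^{3\eta}-1}\eta\,\delta_0\le e^{9\varepsilon_0}F(p')+\delta.$$
The probabilities of passing and of failing the test each change by a factor of at most $e^{\varepsilon_0}$. Therefore $\Pr[\mathcal M(X)\in E]\le e^{10\varepsilon_0}\Pr[\mathcal M(X')\in E]+\delta$, where $\mathcal M$ is the whole algorithm. ∎

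## 3. A non-private classifier

Call $f$ *correct* on a set of samples if two of them receive the same label exactly when they come from the same component.

**Proposition 3.** *Let $\gamma\in(0,\frac12)$. A deterministic polynomial-time algorithm computes a function $f$ from*
$$s=O\left(\frac{\min(k,d)\,(d+\ln(k/\gamma))}{w}\right)$$
*samples, with the following guarantee. Let $\Lambda=3\sqrt k+\sqrt{2\ln(2(s+N)/\gamma)}$, and suppose that, for all $c\ne c'$,*
$$\|\mu_c-\mu_{c'}\|>10\max(\sigma_c,\sigma_{c'})\left(\Lambda+w_c^{-1/2}+w_{c'}^{-1/2}\right).\tag{8}$$
*Then $f$ is correct on $N$ further independent samples with probability at least $1-\gamma$.*

**The algorithm.** Put $g=\lceil8(d+\ln(10k^2/\gamma))\rceil$ and $b=\lceil2g/w\rceil$. Use blocks $A_1,\dots,A_{k-1},B,B'$ of $b$ samples each. If $k\ge d$, omit the blocks $A_\ell$ and take $P=I$ below. Thus $s\le(\min(k,d)+1)b$.

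We build a decision tree by calling $\mathrm{Split}(\mathbb R^d,1)$, and $f(z)$ is the number of the leaf containing $z$. Ties are broken by fixed rules. The call $\mathrm{Split}(Q,\ell)$ does the following.

1. If $\ell=k$ or $|B\cap Q|<2$, make $Q$ a leaf and return.

2. Let $Y$ be the matrix whose rows are the points of $A_\ell\cap Q$. Let $P$ project onto its top $k$ right singular vectors. Within this call, the distance between $u$ and $v$ means $\|P(u-v)\|$.

3. Delete a longest edge $xy$ from a minimum spanning tree of $B\cap Q$, leaving two parts $S_1,S_2$. Let $\theta$ be its length.

4. Consider the open balls of radius $\theta/4$ around $x$, $y$ and $(x+y)/2$. Test whether the first two each contain at least $g$ points of $B'\cap Q$ while the third contains none.

5. If the test fails, make $Q$ a leaf. Otherwise divide $Q$ into $Q_1,Q_2$ according to which of $S_1,S_2$ is nearer, and call $\mathrm{Split}(Q_1,\ell+1)$ and $\mathrm{Split}(Q_2,\ell+1)$.

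By the cut property of minimum spanning trees, $S_1$ and $S_2$ are at distance $\theta$. No bipartition of $B\cap Q$ has parts further apart, since every bipartition is crossed by a tree edge. On any input, a split requires $\theta>0$ and leaves points of $B$ on both sides. So there are at most $b$ leaves, and the running time is polynomial.

*Proof of Proposition 3.* For nonempty $J\subseteq[k]$, let $P_{\ell,J}$ be the projection that Step 2 computes from the points of $A_\ell$ whose components lie in $J$. It is independent of all samples outside $A_\ell$. We use three events.

**(a)** In every block, each component $c$ has $n_c\ge w_cb/2\ge g$ points, and the matrix whose rows are these points minus $\mu_c$ has norm at most $2\sigma_c\sqrt{n_c}$.

By a Chernoff bound and (G2) with $t=\sqrt g/2\ge\sqrt d$, this fails with probability at most $2k(k+1)e^{-g/8}$.

**(b)** For all $\ell$ and $J$, every sample $v$ outside $A_\ell$ satisfies $\|P_{\ell,J}(v-\mu_c)\|\le\Lambda\sigma_c$, where $c$ is its component. This includes the $N$ further samples.

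Given $A_\ell$ and $c$, this norm is a $\sigma_c$-Lipschitz function of a standard Gaussian vector, with mean at most $\sigma_c\sqrt k$. By (G1), the event fails with probability at most $k2^k(s+N)e^{-(\Lambda-\sqrt k)^2/2}\le\gamma/2$.

**(c)** For all $\ell<k$ and all $c$, the test fails when Steps 2–4 are run on the points of component $c$ alone.

To bound the probability of (c), fix $A_\ell$ and $B$, which fixes the three balls. By (G3), the middle ball has at least the $G_c$-measure of the lighter end ball. Consider the points of $B'$ from component $c$ that land in the union of these two balls. Each lies in the middle ball with conditional probability at least $1/2$, independently. Passing the test requires at least $g$ such points, none in the middle ball. So (c) is violated with probability at most $k^22^{-g}$.

The total failure probability is at most $\gamma/2+5k^2e^{-g/8}\le\gamma$. Assume (a)–(c). We prove the following invariant by induction.

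> At each call $\mathrm{Split}(Q,\ell)$ there is a set $J$, with $1\le|J|\le k-\ell+1$, such that a sample outside $A_1,\dots,A_{\ell-1}$ lies in $Q$ exactly when its component lies in $J$.

It holds at the root. If $|J|=1$, then $Q$ becomes a leaf, by Step 1 or by (c). It remains to show that if $|J|\ge2$, then $Q$ splits and both children satisfy the invariant. In this case Step 1 does not return, and $P=P_{\ell,J}$. Choose $c^*\in J$ with $\sigma:=\sigma_{c^*}$ largest.

*Projection barely moves the means.* We claim that
$$\|\mu_c-P\mu_c\|\le6\sigma/\sqrt{w_c}\qquad(c\in J).\tag{9}$$
This is trivial if $k\ge d$. Otherwise, form $M$ by replacing each row of $Y$ with the mean of its component. By (a),
$$\|Y-M\|^2\le\sum_{c\in J}4\sigma_c^2n_c\le4\sigma^2b.$$
Since $M$ has rank at most $k$, Eckart–Young gives $\|Y-YP\|\le\|Y-M\|$. Therefore
$$\|M-MP\|\le\|(M-Y)(I-P)\|+\|Y-YP\|\le4\sigma\sqrt b.$$
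At least $w_cb/2$ rows of $M-MP$ equal $\mu_c-P\mu_c$, which proves (9).

*The cut respects components.* Consider only samples outside $A_1,\dots,A_\ell$, and put $\Delta=2\Lambda\sigma$. By (b), two samples from the same component in $J$ are within distance $\Delta$. By (b), (9) and (8), a sample from $c^*$ and a sample from another $c\in J$ are at distance at least
$$\|\mu_c-\mu_{c^*}\|-6\sigma\left(w_c^{-1/2}+w_{c^*}^{-1/2}\right)-\Delta>4\Delta.$$
Hence $\theta>4\Delta$. So no component meets both $S_1$ and $S_2$, and the cut divides $J$ into nonempty sets $J_1,J_2$.

*The test passes.* Since $\Delta<\theta/4$, each end ball contains all the points of $B'$ from one component, and there are at least $g$ of them.

Every point of $B\cap Q$ is at distance at least $\theta$ from $x$ or from $y$, hence at least $\theta/2$ from their midpoint. Every point of $B'\cap Q$ is within $\Delta<\theta/4$ of a point of $B\cap Q$. So the middle ball contains no point of $B'\cap Q$.

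*The invariant is preserved.* A sample from a component in $J_1$ is within $\Delta$ of $S_1$, and so at distance at least $\theta-\Delta>\Delta$ from $S_2$. It therefore lies in $Q_1$. The same argument applies to $J_2$.

Thus the leaves correspond exactly to the components, and $f$ is correct. ∎

## 4. Proof of Theorem 1

Let $\mathcal L$ be the single-Gaussian learner with privacy $(\varepsilon_0,\delta_0)$, accuracy $\alpha$ and failure probability $\beta/(4k)$. Let $m$ be its sample size. Put
$$L=\ln\frac{12k}\beta,\qquad N=\left\lceil\frac{40}w\left(m+T+\frac L{\alpha^2}+\frac L{\alpha\varepsilon}\right)\right\rceil.$$
Run the algorithm of Section 2, computing each $f_t$ by Proposition 3 with $\gamma=\beta/(4T)$. If it returns exactly $k$ pairs $(\tilde N_c,\hat G_c)$, output the $\hat G_c$ with weights
$$\hat w_c=\frac{\tilde N_c}N-\frac{\sum_{c'}\tilde N_{c'}-N}{kN},$$
which sum to $1$. Otherwise, or if some weight is not positive, output $\bot$.

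**Privacy and cost.** Privacy follows from Proposition 2 by post-processing. The running time is polynomial. The number of samples is
$$n=N+Ts=O\left(\frac1w\left[m+\frac L{\alpha^2}+\frac L{\alpha\varepsilon}+\frac{\min(k,d)\,(d+\ln(kT/\beta))}{\varepsilon}\ln\frac1{\beta\delta}\right]\right).$$
Since $\min(k,d)\le d$, this is within the stated bound.

**Accuracy.** As $8T\le n$, we have $2(s+N)/\gamma\le(n/\beta)^2$. Hence $\Lambda\le3\sqrt k+2\sqrt{\ln(n/\beta)}$, and (3) implies (8). So all $T$ functions $f_t$ are correct on $z_1,\dots,z_N$, except with probability $\beta/4$.

Consider the ideal experiment that runs $\mathcal L^*$ on the true classes of $z_1,\dots,z_N$. Let $N_c$ be the size of class $c$, and $\xi_c$ the noise added to it. By Chernoff and Laplace tail bounds, except with probability $3ke^{-L}=\beta/4$, every $c$ satisfies
$$|N_c-w_cN|\le\sqrt{3w_cNL}\qquad\text{and}\qquad|\xi_c|\le L/\varepsilon_0.$$
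In that case $N_c\ge w_cN/2\ge m+T$, and
$$|\hat w_c-w_c|\le\sqrt{\frac{3w_cL}N}+\frac{2L}{\varepsilon_0N}\le\frac{\alpha w_c}2+\frac{\alpha w}2\le\alpha w_c.\tag{10}$$

Given the component labels, the points of class $c$ are independent samples from $G_c$. So the probability that some class has at least $m$ points but an inaccurate $\hat G_c$ is at most $\beta/4$.

Finally, suppose that every $f_t$ is correct and every $N_c\ge T$. By Proposition 2, the real algorithm coincides with the ideal experiment, up to order, except with probability $\beta/4$. A union bound over these four failures completes the proof. ∎

## 5. Recovering the statement of [KSSU]

Our sample bound is at most (1), and surplus samples can be ignored. For $\varepsilon>1$, run the algorithm with $\varepsilon=1$; the term $d^2/\alpha^2$ then dominates. Condition (2) implies (3), because $\sigma_{\min}>0$ and $\sqrt k+\sqrt x\le2\sqrt{kx}$ for $x\ge1$. Two details of their formal statement remain.

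**Weights.** Theorem 1 gives $\|\hat w-(w_c)_c\|_1\le\alpha$, which is the goal stated in their introduction. Their formal definition asks for $|\hat w_c-w_c|=O(\alpha/k)$. By (10), our algorithm achieves error $\alpha/k$ once $N$ is also at least $12k^2L/\alpha^2$.

This term is absorbed by $d^2L/(\alpha^2w)$ when $k\le d^2$. In general it is unavoidable, since estimating a weight near $1/2$ to within $O(\alpha/k)$ takes $\Omega(k^2/\alpha^2)$ samples even when the labels are known. The analysis in [KSSU, Section 2.1.2] requires the same term, although their main theorem does not display it.

**The logarithm in the separation.** Condition (2) is the one used in their analysis [KSSU, Section 5.2]. Their Theorem 5.1 is printed with $\ln n$ in place of $\ln(nk/\beta)$. That version still implies (3) when $\beta\ge n^{-4}$, since $30(1+\sqrt5)<100$.

For smaller $\beta$, use standard majority selection. Run our algorithm with failure probability $1/10$ on $O(\ln(1/\beta))$ disjoint samples. Privacy is unchanged, and with probability $1-\beta/2$ more than half of the runs are accurate. Compare mixtures using the pseudometric
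$$\min_{\pi}\ \max_c\ \max\left\{d_{\rm TV}\big(\hat G_c,\hat G'_{\pi(c)}\big),\ \big|\ln(\hat w_c/\hat w'_{\pi(c)})\big|\right\},$$
where $\pi$ ranges over permutations. For the $\alpha/k$ guarantee, use $k|\hat w_c-\hat w'_{\pi(c)}|$ as the second entry. Accurate outputs are within $2\alpha$ of the truth.

Monte Carlo estimation of total variation, followed by bottleneck matching, gives all pairwise distances to within $\alpha$ in polynomial time, with probability $1-\beta/2$. Return an output whose estimated distance to the outputs of more than half of the runs is at most $5\alpha$. Every accurate output qualifies. Every qualifying output is within $6\alpha$ of an accurate one, hence within $8\alpha$ of the truth. The extra factor $\ln(1/\beta)$ lies within the polylogarithm in (1).
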